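\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\step}{\vskip 3mm}
\newcommand{\hd}[1]{\step\noindent{\bf #1}}
\newcommand{\YM}{\mathcal{A}}
\newcommand{\GR}{\mathcal{M}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Eul}{\mathcal{E}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\JB}{{J_\bullet}}
\newcommand{\KB}{{K_\bullet}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\mv}{\mathsf{u}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
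\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Annihilators that determine the scattering amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
N\"utzi and Reiterer showed that certain second order differential operators annihilate the YM and GR tree amplitudes. We prove that these operators annihilate every term of the CHY formula separately, even after multiplication by an arbitrary function on the moduli space. We also prove the converse, for any number of legs: the amplitudes span the space of gauge invariant, suitably homogeneous solutions whose only poles are simple poles on the physical hyperplanes. Locality and factorization are consequences. An existence assumption of N\"utzi and Reiterer is removed, and the YM conjecture of Loebbert, Mojaza and Plefka is proved.
\end{abstract}

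\tableofcontents

\section{Introduction}

The tree amplitudes of Yang-Mills theory (YM) and general relativity (GR) can be written without reference to the spacetime dimension, as rational functions of the scalar products of momenta and polarizations. These functions satisfy second order differential equations. We explain where the equations come from, and we determine to what extent they single out the amplitudes.
\step
The subject was opened by Loebbert, Mojaza and Plefka \cite{lmp}, who conjectured conformal identities and tested them for up to six legs. N\"utzi and Reiterer \cite{nr} introduced differential operators $A_i$, $B_i$, $C_i$ and showed that they annihilate the YM and GR amplitudes, which settled the GR conjecture of \cite{lmp}. Their proof is an induction that rests on a long list of Weyl algebra identities, and it assumes that a certain recursion for the amplitudes has a solution. We obtain the following:
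\begin{itemize}
\item A stronger annihilation theorem, with a short proof. It applies to each solution of the scattering equations by itself, with an arbitrary weight, and for any integer spin.
\item A converse for all $n \geq 3$, and from it a description of the full annihilator.
\item A proof of the existence assumption in \cite{nr}, and of the YM conjecture in \cite{lmp}, which was set aside in \cite{nr}.
\end{itemize}

Let $I$ be an index set with $n \geq 3$ elements and let $W$ be the complex vector space with basis $k_i, \eps_i$ for $i \in I$. For a symmetric bilinear form on $W$ write $k_{ij} = k_i \cdot k_j$, $c_{ij} = k_i \cdot \eps_j$, $e_{ij} = \eps_i \cdot \eps_j$. The forms with $k_{ii} = c_{ii} = e_{ii} = 0$ make up the ambient space $\widehat C(I)$. The amplitudes live on the subspace $C(I)$ where, for all $j$,
\[
\textstyle \sum_i k_{ij} = 0 \qquad \sum_i c_{ij} = 0
\]
To write down the operators of \cite{nr}, take commuting symbols $\kappa_{ij} = \kappa_{ji}$, $\gamma_{ij}$, $\chi_{ij} = \chi_{ji}$ that vanish for $i=j$, and put
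\[
\textstyle x_i = \sum_j (k_j \kappa_{ij} + \eps_j \gamma_{ij})
\qquad
y_i = \sum_j (k_j \gamma_{ji} + \eps_j \chi_{ij})
\]
Fix an integer $h \geq 0$, with $h=1$ for YM and $h=2$ for GR. Set $\Delta = 2-h$ and $s = 2-\Delta(n-2)$, and
\begin{equation}\label{eq:ops}
\begin{aligned}
X_i & = k_i \cdot y_i \qquad\quad
Y_i = \eps_i \cdot y_i - h \qquad\quad
Z = \textstyle\sum_j k_j \cdot x_j - s\\
A_i & = \tfrac12\, y_i \cdot y_i\\
B_i & = x_i \cdot y_i - \textstyle\sum_j \big( (k_j \cdot x_j)\gamma_{ji} + (\eps_j \cdot x_j)\chi_{ij} \big)\\
\widetilde C_i & = \tfrac12\, x_i \cdot x_i - \textstyle\sum_j \big( (k_j \cdot x_j)\kappa_{ij} + (\eps_j \cdot x_j)\gamma_{ij} \big)
\qquad\quad C_i = \widetilde C_i - \frac1n \sum_j \widetilde C_j
\end{aligned}
\end{equation}
These become differential operators on $C(I)$ when one expands the scalar products, places the coordinates on the left, and substitutes for $\kappa_{ij}, \gamma_{ij}, \chi_{ij}$ the constant vector fields $D_{k_{ij}}, D_{c_{ij}}, D_{e_{ij}}$ in \eqref{eq:dops}. The operators $X_i$ express gauge invariance, and $Y_i$, $Z$ express homogeneity.

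We define the amplitudes by the formulas of Cachazo, He and Yuan (CHY),
\begin{equation}\label{eq:chy}
\YM_\alpha = \sum_z \frac{\PT_\alpha \Pf'\Psi}{\det'\Phi}
\qquad\qquad
\GR_I = \sum_z \frac{(\Pf'\Psi)^2}{\det'\Phi}
\end{equation}
Here $\alpha$ is a cyclic order on $I$, and $z$ runs over the solutions of the scattering equations in the moduli space $M_{0,n}$. The ingredients are recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:branch}
Let $n \geq 3$ and $h \geq 0$. Let $z = z(k)$ be a local holomorphic solution of the scattering equations with $\det'\Phi \neq 0$, and let $g$ be any holomorphic function near its image in $M_{0,n}$. Then $X_i, Y_i, Z, A_i, B_i, C_i$ annihilate
\[
f = g(z)\, \frac{\PT_\alpha^{2-h}\, (\Pf'\Psi)^h}{\det'\Phi}
\]
In particular they annihilate $\YM_\alpha$ if $h=1$, and $\GR_I$ if $h=2$.
\end{theorem}

A \emph{channel} is an unordered decomposition $I = J \sqcup K$ with $|J|,|K| \geq 2$, and we name it by either part. Put $k_J = \sum_{j \in J} k_j$ and $\xi_J = k_J \cdot k_J$. On $C(I)$ we have $\xi_J = \xi_K$.

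\begin{theorem}\label{thm:converse}
Let $n \geq 3$. Let $\Sol(I)$ be the space of all functions on $C(I)$ that are annihilated by all $X_i, Y_i, Z, C_i$ and have the form
\begin{equation}\label{eq:ansatz}
f = \frac{\textnormal{polynomial}}{\prod_{\textnormal{all channels}} \xi_J}
\end{equation}
\begin{itemize}
\item If $h=2$, then $\Sol(I)$ is one-dimensional and spanned by $\GR_I$.
\item If $h=1$, then $\Sol(I)$ has dimension $(n-2)!$ and is spanned by the $\YM_\alpha$. An element that has poles only at intervals $J$ of the cyclic order $\alpha$ is a multiple of $\YM_\alpha$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:exist}
After multiplication by nonzero constants, the functions \eqref{eq:chy} satisfy the recursion in \cite[Section 4]{nr}. Hence Assumption 1 of \cite{nr} is true.
\end{theorem}

That recursion has at most one solution \cite{nr}. The main theorem of \cite{nr} therefore holds unconditionally, and it is the last sentence of Theorem \ref{thm:branch}. It was also asked in \cite{nr} what the full annihilator of an amplitude is. It is the Weyl closure of an explicit ideal:

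\begin{corollary}\label{cor:ann}
Let $f = \GR_I$ and let $\Theta$ be the product of the $\xi_J$ over all channels, or let $f = \YM_\alpha$ and let $\Theta$ be the product over the channels that are intervals of $\alpha$. In the Weyl algebra of $C(I)$, let $\mathcal I$ be the left ideal generated by $X_i, Y_i, Z, C_i$ and all $P \circ \Theta$, where $P$ is a product of $\deg\Theta + n + 2$ of the $D$-operators. Then $Qf = 0$ if and only if $\pi Q \in \mathcal I$ for some nonzero polynomial $\pi$.
\end{corollary}

\begin{remark}[Sharpness]
Some hypothesis on the poles is needed in Theorem \ref{thm:converse}. For every $n \geq 4$, Theorem \ref{thm:branch} gives infinitely many independent local solutions, so $X_i, Y_i, Z, A_i, B_i, C_i$ do not generate a holonomic ideal. For $n=4$ it allows one to multiply an amplitude by any function of $k_{12}/k_{13}$. The multipliers $(k_{12}/k_{13})^p$ show that the poles must be assumed simple. The multipliers $k_{12}/(k_{12} - \lambda k_{13})$ show that they must be assumed to lie on the channels.
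\end{remark}

\begin{remark}[Related work]
Arkani-Hamed, Rodina and Trnka \cite{art} derived uniqueness from gauge invariance when the poles are those of cubic graphs, and Rodina \cite{rod} extended this to certain nonlocal ans\"atze. In \eqref{eq:ansatz} all $2^{n-1}-n-1$ poles may occur in a single term, and in exchange we impose the $C_i$. Recently, locality for $\mathrm{Tr}(\phi^3)$ was derived from hidden zeros \cite{rsn}. The number $2\Delta+2$ equals $6,4,2$ for $h = 0,1,2$. These are the dimensions in which cubic scalar theory, YM and GR are classically conformal. They were found as critical dimensions of worldsheet models by Adamo, Monteiro and Paulos \cite{amp}. Cheung, Mangan and Shen \cite{cms} proposed conformal invariance as a common feature of the CHY theories, and used it to fix scalar amplitudes with up to eight legs, assuming locality and factorization.
\end{remark}

We sketch the proofs. The operators $C_i$ have linear coefficients, so a Laplace transform turns them into vector fields. For fixed punctures the CHY integrand is a Laplace transform over a supermanifold. The vector fields are tangent to this supermanifold, and their divergence produces $\Delta = 2-h$. This gives Theorem \ref{thm:branch}. Theorem \ref{thm:converse} takes three steps:
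\begin{enumerate}
\item The absence of double poles in $C_i f$ is a first order system for each residue of $f$. It forbids simultaneous poles in crossing channels.
\item Together with gauge invariance, this system forces every two-particle residue to factor through the cubic vertex. It also forces $f=0$ if all two-particle residues vanish.
\item Hence $f$ is determined by one number for each cubic tree. These numbers obey the Jacobi identity for YM and are all equal for GR.
\end{enumerate}
Two questions are not settled here. We do not obtain identities in a fixed dimension such as $d=4$, and Corollary \ref{cor:ann} does not list generators of the annihilator itself.

%------------------------------------------------------------------
\section{Preliminaries}\label{sec:prelim}

\hd{Derivatives.}
On $\widehat C(I)$ we have ordinary partial derivatives $\p_{k_{ij}} = \p_{k_{ji}}$, $\p_{c_{ij}}$, $\p_{e_{ij}} = \p_{e_{ji}}$. The vector fields of \cite{nr}, which are tangent to $C(I)$, are
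\begin{equation}\label{eq:dops}
D_{k_{ij}} = \p_{k_{ij}} + \mu_i + \mu_j \qquad
D_{c_{ij}} = \p_{c_{ij}} + \nu_j \qquad
D_{e_{ij}} = \p_{e_{ij}}
\end{equation}
for $i \neq j$, where
\[
\textstyle
\rho_i = \sum_l \p_{k_{il}} \qquad
\mu_i = -\frac{1}{n-2}\rho_i + \frac{1}{2(n-1)(n-2)} \sum_l \rho_l \qquad
\nu_j = -\frac{1}{n-1} \sum_l \p_{c_{lj}}
\]
All derivatives with $i=j$ are zero, and $\sum_i D_{k_{ij}} = \sum_i D_{c_{ij}} = 0$. The operator $X_i$ is the derivation that replaces $\eps_i$ by $k_i$. The \emph{momentum degree} of $k_{ij}, c_{ij}, e_{ij}$ is $2,1,0$, and $Zf=0$ says that $f$ has momentum degree $s$.

\hd{Commutators.}
From \cite[Section 5]{nr} we take two identities, which do not involve $h$:
\begin{equation}\label{eq:comm}
[X_i, C_i] = -\tfrac{n-1}{n} B_i \qquad [X_i,B_i] = -2A_i
\end{equation}
A function annihilated by $X_i$ and $C_i$ is thus annihilated by $B_i$ and $A_i$.

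\hd{Ambient operators.}
Let $\widehat B_i$, $\widehat C_i$ be given by the formulas for $B_i$, $\widetilde C_i$ with $\p$ in place of $D$. Put
\[
G_i = \widehat C_i - \Delta \rho_i
\]
The next lemma lets us compute $C_i f$ from any homogeneous extension of $f$.

\begin{lemma}\label{lem:ext}
Let $\hat f$ be holomorphic on an open subset of $\widehat C(I)$ and of momentum degree $s$. Let $f$ be its restriction to $C(I)$. Then $(C_i - C_j) f = (G_i - G_j)\hat f$ on $C(I)$.
\end{lemma}
\begin{proof}
We calculate with commuting symbols at a point of $C(I)$. The passage from $\p$ to $D$ replaces $x_j$, modulo $k_I$, by
\begin{equation}\label{eq:xshift}
x_j + a - 2\mu_j k_j - \nu_j \eps_j \qquad\text{where}\qquad a = \textstyle\sum_l (\mu_l k_l + \nu_l \eps_l)
\end{equation}
Since $k_j, \eps_j$ span an isotropic plane,
\[
\widetilde C_i = \tfrac12 (x_i+a)\cdot(x_i+a) - \textstyle\sum_j (x_j + a) \cdot \big( k_j(\kappa_{ij} + \mu_i + \mu_j) + \eps_j(\gamma_{ij} + \nu_j) \big)
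\]
where the summand $j=i$ comes from the square of \eqref{eq:xshift}. The two terms $\pm a \cdot x_i$ cancel. Up to terms independent of $i$ there remains $\widehat C_i - \mu_i \sum_j k_j \cdot x_j$. Now $\mu_i \hat f$ has momentum degree $s-2 = -\Delta(n-2)$, and $\mu_i - \mu_j = -(\rho_i-\rho_j)/(n-2)$.
\end{proof}

\hd{Scattering equations.}
Let $I = \{1,\ldots,n\}$. For distinct $z_i \in \C$ put $z_{ij} = z_i - z_j$ and $E_i = \sum_{j \neq i} k_{ij}/z_{ij}$. The scattering equations are $E_i = 0$. For anticommuting variables $\psi = (\theta_1,\ldots,\theta_n,\eta_1,\ldots,\eta_n)$ define the antisymmetric matrix $\Psi$ by
\begin{equation}\label{eq:psi}
\tfrac12 \psi^T \Psi \psi = \sum_{i \neq j} \frac{\frac12 k_{ij}\theta_i\theta_j + c_{ij}(\theta_i - \theta_j)\eta_j + \frac12 e_{ij}\eta_i\eta_j}{z_{ij}}
\end{equation}
Let $\Psi^{ab}$ be $\Psi$ without the rows and columns of $\theta_a,\theta_b$. For distinct $a,b,c$ with $a<b$ put
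\[
\Pf'\Psi = \frac{(-1)^{a+b}\Pf\Psi^{ab}}{z_{ab}} \qquad
{\det}'\Phi = \frac{\det(\p E_i/\p z_j)_{i,j \neq a,b,c}}{(z_{ab}z_{bc}z_{ca})^2} \qquad
\PT_\alpha = \frac{1}{z_{\alpha_1\alpha_2}\cdots z_{\alpha_n\alpha_1}}
\]
We use three published facts about these objects on $C(I)$.
\begin{itemize}
\item[(F1)] For generic $k$ the scattering equations have $(n-3)!$ solutions in $M_{0,n}$, all with $\det'\Phi \neq 0$. On solutions, $\Pf'\Psi$ and $\det'\Phi$ do not depend on $a,b,c$; the ratios $\Pf'\Psi/\PT_\alpha$ and $\det'\Phi/\PT_\alpha^2$ are M\"obius invariant; and $X_i \Pf'\Psi = 0$. See \cite{chy0,chy1}.
\item[(F2)] $m(\alpha|\beta) = \sum_z \PT_\alpha \PT_\beta/\det'\Phi$ equals $\pm\sum_T \prod_{J \in T} (2/\xi_J)$. The sum is over the cubic trees that are planar for both $\alpha$ and $\beta$, and the product is over the channels of their inner edges. See \cite{chy2,dg}.
\item[(F3)] There are polynomials $N_\beta$ on $C(I)$ such that $\Pf'\Psi = \sum_\beta N_\beta \PT_\beta$ on solutions. See \cite{dt}.
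\end{itemize}

%------------------------------------------------------------------
\section{Proof of Theorem \ref{thm:branch}}

The following identity holds on the ambient space, for fixed punctures. It uses neither momentum conservation nor the scattering equations. The integral representation in the proof is the familiar superspace form of the integrand, cf.~\cite{ms}.

\begin{lemma}[Key lemma]\label{lem:key}
Fix distinct $z_i \in \C$ and distinct $m,a,b \in I$, and put $I' = I \setminus \{m,a,b\}$. Then $G_m$ and $G_a$ annihilate the rational function
\[
\Lambda_z = \frac{(\Pf \Psi^{ma})^h}{\prod_{i \in I'} E_i}
\]
\end{lemma}
\begin{proof}
By symmetry it is enough to treat $G_m$. Translate so that $z_m = 0$. Introduce variables $t_i \in (0,\infty)$ for $i \in I'$, and $h$-tuples of anticommuting variables $\theta_i$ for $i \neq m,a$ and $\eta_i$ for all $i$. Set the remaining $t_i$ and $\theta_i$ to zero. A product such as $\theta_i\eta_j$ includes a sum over the $h$ components; note that $\theta_j\theta_j = 0$. For $i \neq j$ put
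\[
\kappa_{ij} = \frac{t_i - t_j + \theta_i\theta_j}{z_{ij}} \qquad
\gamma_{ij} = \frac{(\theta_i - \theta_j)\eta_j}{z_{ij}} \qquad
\chi_{ij} = \frac{\eta_i\eta_j}{z_{ij}}
\]
and
\[
\textstyle S = \sum_{i<j} k_{ij}\kappa_{ij} + \sum_{i \neq j} c_{ij}\gamma_{ij} + \sum_{i<j} e_{ij}\chi_{ij}
\]
Then $S$ is $\sum_i t_iE_i$ plus $h$ copies of \eqref{eq:psi}. On the nonempty open set where $\operatorname{Re} E_i < 0$ for all $i \in I'$ we therefore have
\[
\Lambda_z = \pm \int dt\, d\theta\, d\eta\; e^S
\]
Under the integral, the partial derivatives act as multiplication by $\kappa_{ij}, \gamma_{ij}, \chi_{ij}$. Abbreviate $\sigma_i = \kappa_{mi}$ and $\tau_i = \gamma_{mi}$. By \eqref{eq:ops}, $\widehat C_m$ acts as multiplication by the expression obtained from $S$ through the replacements
\begin{equation}\label{eq:flow}
\begin{aligned}
\kappa_{ij} & \;\to\; \sigma_i\sigma_j - (\sigma_i + \sigma_j)\kappa_{ij}\\
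\gamma_{ij} & \;\to\; \sigma_i\tau_j - \sigma_i\gamma_{ij} - \tau_j\kappa_{ij}\\
\chi_{ij} & \;\to\; \tau_i\tau_j - \tau_i\gamma_{ij} - \tau_j\gamma_{ji}
\end{aligned}
\end{equation}
Let $\mathcal V$ be the even vector field with
\[
\mathcal V t_i = -\sigma_i t_i \qquad \mathcal V\theta_i = -\sigma_i\theta_i \qquad \mathcal V\eta_i = -\tau_i\theta_i
\]
These formulas are consistent with the variables that were set to zero. For all $i$, including $i=m$, we have $t_i = z_i\sigma_i$ and $\theta_i\eta_i = z_i\tau_i$. Hence
\begin{align*}
z_{ij}\mathcal V\kappa_{ij} & = -z_{ij}(\sigma_i+\sigma_j)\kappa_{ij} + \big[\sigma_jt_i - \sigma_it_j\big]\\
z_{ij}\mathcal V\gamma_{ij} & = -z_{ij}(\sigma_i\gamma_{ij} + \tau_j\kappa_{ij}) + \big[(\sigma_j-\sigma_i)z_j\tau_j + (t_i-t_j)\tau_j\big]\\
z_{ij}\mathcal V\chi_{ij} & = -z_{ij}(\tau_i\gamma_{ij} + \tau_j\gamma_{ji}) + \big[\tau_j\,\theta_i\eta_i - \tau_i\,\theta_j\eta_j\big]
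\end{align*}
and the three brackets are $z_{ij}\sigma_i\sigma_j$, $z_{ij}\sigma_i\tau_j$, $z_{ij}\tau_i\tau_j$. So $\mathcal V$ induces \eqref{eq:flow}, that is, $\widehat C_m e^S = \mathcal V e^S$.

Now integrate by parts. There are no boundary terms, since $e^S$ decays at infinity and $\mathcal V t_i = -t_i^2/z_i$ vanishes at $t_i = 0$. The variable $t_i$ contributes $2\sigma_i$. Each component of $\theta_i$ contributes $-\sigma_i$. A component of $\eta_i$ contributes a multiple of the square of a component of $\theta_i$, which is zero. Since $\sigma_i = 0$ for $i \notin I'$, we get
\[
\int \mathcal V e^S = (2-h) \int \textstyle\sum_i \sigma_i\, e^S = \displaystyle\Delta\, \rho_m \int e^S
\]
which says that $G_m\Lambda_z = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
The Pfaffian is linear in each $\eps_i$ and has momentum degree $n-2$, and $\det'\Phi$ has momentum degree $2(n-3)$. Since $h(n-2) - 2(n-3) = s$, the operators $Y_i$ and $Z$ annihilate $f$. So do the $X_i$, by (F1).

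Let $m,a,b$ be distinct and work near a point $k^0$. By (F1) we may assume that $z_m,z_a,z_b$ are constant, and then
\[
f = \tilde g(z)\, \frac{(\Pf\Psi^{ma})^h}{\det(\p E_i/\p z_j)_{i,j \in I'}}
\]
with $\tilde g$ holomorphic in $(z_i)_{i \in I'}$. By the residue formula, $f$ is the restriction to $C(I)$ of
\[
\hat f = (2\pi\sqrt{-1})^{3-n} \oint \tilde g(z)\,\Lambda_z \prod_{i \in I'} dz_i
\]
where the integral is over a fixed small torus $|E_i(k^0,z)| = \delta$, $i \in I'$, around $z(k^0)$. This function has momentum degree $s$, and $G_m\hat f = G_a\hat f = 0$ by Lemma \ref{lem:key}. Lemma \ref{lem:ext} gives $C_mf = C_af$. As $m \neq a$ are arbitrary and $\sum_i C_i = 0$, all $C_if$ vanish. Finally use \eqref{eq:comm}.
\end{proof}

\begin{remark}
One may omit the $\eta_i$ throughout, which replaces $\Psi$ by the matrix $(k_{ij}/z_{ij})$. With $h=2,3,4$ the same proof then shows that the $C_i$ annihilate the CHY amplitudes \cite{chy3} of the nonlinear sigma model, the DBI scalar and the special Galileon. For the conformal invariance of these theories see \cite{cms,fhh}.
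\end{remark}

%------------------------------------------------------------------
\section{Kinematic variables along a pole}\label{sec:pole}

From now on $h \in \{1,2\}$. Fix a channel $I = J \sqcup K$, so that $W = W_J \oplus W_K$. Let $H_J \subset C(I)$ be the hyperplane $\xi_J = 0$, and write $\Res_J f = (\xi_Jf)|_{H_J}$. Another channel \emph{crosses} $J$ if each of its parts meets both $J$ and $K$. Otherwise it is \emph{compatible} with $J$, and then it has a part $L \subsetneq J$ or $L \subsetneq K$.

A scalar product is \emph{$J$-inner} if both vectors are in $W_J$, and \emph{$K$-inner} if both are in $W_K$. In this section $H$ is either $H_J$, or $H_J \cap H_{K'}$ for a channel $K' \subsetneq K$. On $H$, the only relations among inner coordinates are $\xi_J = \xi_K = 0$ and, in the second case, $\xi_{K'} = 0$. The mixed products $u \cdot w$ with $u \in W_J$, $w \in W_K$ are constrained only by
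\begin{equation}\label{eq:mixed}
k_J \cdot w = -k_K \cdot w \qquad u \cdot k_K = -u \cdot k_J
\end{equation}
Let $\F$ be the field generated by the $K$-inner coordinates on $H$.

For $\ell \in W_J^\ast$ and $\ell' \in W_K^\ast$ let $N_\ell$, $N_{\ell'}$ be the ambient vector fields that annihilate all inner coordinates and satisfy
\[
N_\ell (u \cdot w) = \ell(u)\; k_K \cdot w \qquad N_{\ell'}(u \cdot w) = \ell'(w)\; k_J \cdot u
\]
We write $\ell_i$ for the linear form that extracts the coefficient of $k_i$. Let $\Eul_J$ be the ambient Euler field that counts the $k_j$ with $j \in J$. If $\ell(k_J) = \ell'(k_K) = 1$ then
\[
V_{\ell\ell'} = \Eul_J + N_\ell - N_{\ell'}
\]
is tangent to $H$, as one sees by applying it to the relations just listed.

\begin{definition}
Put $s_J = 2 - \Delta(|J|-1)$. A rational function $R$ on $H$ is \emph{$J$-covariant} if $V_{\ell\ell'}R = s_JR$ whenever $\ell(k_J) = \ell'(k_K) = 1$.
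\end{definition}

Taking differences, such a function is annihilated by $N_\ell$ if $\ell(k_J) = 0$, and by $N_{\ell'}$ if $\ell'(k_K) = 0$. For a function on $H_J$ of momentum degree $s+2 = s_J + s_K$, being $J$-covariant is the same as being $K$-covariant.

\begin{lemma}\label{lem:cross}
Let $|J| \geq 3$ and let $L$ cross $J$. Then $\xi_L|_H$ is not a linear combination of inner coordinates, and a $J$-covariant function on $H$ has no pole along $\xi_L = 0$.
\end{lemma}
\begin{proof}
Take $\ell' = \ell_l - \ell_{l'}$ with $l \in K \cap L$ and $l' \in K \setminus L$. Then $N_{\ell'}\xi_L = 2k_J \cdot k_{J \cap L}$. In $k_J \cdot k_{J \cap L}$ the coefficient of $k_{ij}$ is $|\{i,j\} \cap L|$, for each pair $\{i,j\} \subset J$. As $|J| \geq 3$, these coefficients are not all equal. So $N_{\ell'}\xi_L$ is not a multiple of $\xi_J$, and it is nonzero on $H$. This proves the first claim. Since $N_{\ell'}^2\xi_L = 0$, it also follows that $\xi_L$ does not divide $N_{\ell'}\xi_L$ on $H$. Hence $N_{\ell'}$ raises the order of any pole along $\xi_L=0$, and cannot annihilate a function with such a pole.
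\end{proof}

\begin{lemma}\label{lem:commute}
Let $f$ be of the form \eqref{eq:ansatz} and let $J,L$ be distinct compatible channels. Then $\Res_Jf$ has at most a simple pole along $\xi_L = 0$, and $\Res_L\Res_Jf = \Res_J\Res_Lf$.
\end{lemma}
\begin{proof}
It suffices to show that no third channel hyperplane contains $H_J \cap H_L$. We have $n \geq 5$, so one of $J,K$ has at least three elements, and Lemma \ref{lem:cross} excludes the channels that cross $J$. Channels inside $J$ and channels inside $K$ involve independent variables. Finally, two distinct proper subsets $L,L'$ of $J$ never cover all pairs in $J$, so $\xi_L,\xi_{L'},\xi_J$ are linearly independent. The same goes for $K$.
\end{proof}

Given a field $\F \supset \C$ and symbols $w_1,\ldots,w_r$, let $\Pol$ be the polynomial ring over $\F$ in the $J$-inner coordinates and in
\[
p_{ja} = \eps_j \cdot w_a \qquad q_{ja} = k_j \cdot w_a \qquad (j \in J,\; 1 \leq a \leq r)
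\]
modulo $\xi_J = 0$ and $\sum_j q_{ja} = 0$. The derivations $X_j$ and $\Eul_J$ act on $\Pol$, linearly over $\F$. By \emph{shifts} we mean the substitutions $u \cdot w_a \mapsto u \cdot w_a + \lambda_a\, u \cdot k_J$ with $\lambda_a \in \F$.

\begin{lemma}\label{lem:normal}
There are $w_1,\ldots,w_r \in W_K \otimes \F$ with $k_K \cdot w_a = 0$ such that the following holds. Every $J$-covariant function $R$ on $H$ with a $K$-inner denominator lies in $\Pol$, is invariant under shifts, and satisfies $\Eul_JR = s_JR$.
\end{lemma}
\begin{proof}
The linear form $w \mapsto k_K \cdot w$ on $W_K \otimes \F$ vanishes on $k_K$, but not on the $\eps_l$. Fix $\ell'$ with $\ell'(k_K) = 1$. Choose a basis $k_K, w_0, w_1,\ldots,w_r$ with $k_K \cdot w_0 = 1$ and $k_K \cdot w_a = \ell'(w_a) = 0$ for $a \geq 1$. By \eqref{eq:mixed}, $R$ is a polynomial over $\Pol$ in the variables $u \cdot w_0$, which are subject only to $k_J \cdot w_0 = -1$. The $N_\ell$ with $\ell(k_J) = 0$ annihilate $\Pol$ and generate all translations of these variables. Hence $R \in \Pol$. On $\Pol$ we have $V_{\ell\ell'} = \Eul_J$. The $\F$-linear combinations of the $N_{\ell''}$ with $\ell'' \in W_K^\ast$ and $\ell''(k_K) = 0$ generate the shifts.
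\end{proof}

The cubic vertex enters through the vector
\[
v_{ij} = c_{ij}\eps_i - c_{ji}\eps_j - \tfrac12 e_{ij}(k_i - k_j) = -v_{ji}
\]
It is orthogonal to $k_i+k_j$ when $k_{ij}=0$. For $n=3$ we have $v_{12} \cdot \eps_3 = c_{12}e_{31} + c_{23}e_{12} + c_{31}e_{23}$, which is cyclically symmetric.

\begin{lemma}[Vanishing lemma]\label{lem:vanish}
Let $R \in \Pol$ satisfy $\Eul_JR = s_JR$. Suppose that, for all $j \in J$, it has degree $h$ in $\eps_j$ and $X_jR = 0$.
\begin{itemize}
\item[(a)] If $|J| \geq 3$ then $R=0$.
\item[(b)] If $J = \{1,2\}$ and $R$ is invariant under shifts, then $R$ is a homogeneous polynomial over $\F$ of degree $h$ in the $v_{12} \cdot w_a$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose $R \neq 0$, and let $R_0$ be its part of lowest degree in the $k_{ij}$. It is annihilated by the derivations
\[
\textstyle X_j^0 = \sum_i c_{ji}\,\p_{e_{ji}} + \sum_a q_{ja}\,\p_{p_{ja}}
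\]
Pick $j_0 \in J$ and eliminate the $q_{j_0a}$. For $j \neq j_0$, the operator $X_j^0$ is the raising operator of an action of $\mathfrak{sl}_2$ with doublets $(e_{ji},c_{ji})$ and $(p_{ja},q_{ja})$. Highest weights are nonnegative. So every monomial of $R_0$ has at least as many factors $c_{j\ast}, q_{j\ast}$ as factors $e_{j\ast}, p_{j\ast}$. The number of the latter is $h - \deg c_{\ast j}$, and thus
\begin{equation}\label{eq:ineq}
\deg c_{j\ast} + \deg c_{\ast j} + \deg q_{j\ast} \geq h
\end{equation}
Summing over $j \neq j_0$ gives $2\deg c + \deg q \geq h(|J|-1)$. On the other hand $\deg c + \deg q \leq s_J$. For $h=1$ we have $s_J \leq 0$, a contradiction. For $h=2$ we have $s_J = 2$, which forces $|J| = 3$, and $\deg c = 2$, $\deg q = 0$ in every monomial. But then $R_0$ does not contain $q$, and its monomials do not depend on the choice of $j_0$. So \eqref{eq:ineq} holds for all three $j$, and summing gives $4 \geq 6$.

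(b) The elements $b_a = v_{12} \cdot w_a = c_{12}p_{1a} - c_{21}p_{2a} - e_{12}q_{1a}$ are invariant under the shifts, which add $\lambda_a(c_{21},c_{12})$ to $(p_{1a},p_{2a})$ and fix the $q_{ja}$. Shifting $p_{2a}$ to zero writes $R$ as a polynomial in the algebraically independent elements $c_{12}, c_{21}, e_{12}, q_{1a}, b_a$, divided by a power of $c_{12}$. Shifting $p_{1a}$ to zero does the same with a power of $c_{21}$. So there is no denominator. In these variables $X_1 = c_{12}\p_{e_{12}}$, so $e_{12}$ does not occur. A monomial with $d \leq h$ factors $b_a$ contains $(c_{12}c_{21})^{h-d}$. Its $\Eul_J$-degree is $2h - d + \deg q$, and this must be $s_J = h$. Hence $d=h$ and $\deg q = 0$.
\end{proof}

\begin{corollary}\label{cor:vanish}
\leavevmode
\begin{itemize}
\item[(a)] Let $|J| \geq 3$. Let $R$ be $J$-covariant on $H$ and annihilated by $X_j,Y_j$ for $j \in J$. If its denominator is a product of $\xi_L$ over channels that have no part inside $J$, then $R=0$.
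\item[(b)] A polynomial on $C(I)$ annihilated by all $X_i,Y_i,Z$ is zero if $n \geq 4$, and is a multiple of $(v_{12} \cdot \eps_3)^h$ if $n=3$.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), Lemma \ref{lem:cross} shows that the denominator can be taken $K$-inner. Then apply Lemmas \ref{lem:normal} and \ref{lem:vanish}. For (b), the polynomial ring of $C(I)$ is $\Pol$ with $J = I \setminus \{n\}$, $\F = \C$, $r=1$ and $w_1 = \eps_n$. Here $s_J = s$, and the shifts are generated by $X_n$.
\end{proof}

%------------------------------------------------------------------
\section{Recursion for the solutions}

We enlarge $\Sol(I)$ to a space that is defined by first order conditions, and show that this space is closed under two-particle residues.

\begin{definition}
Let $\Loc(I)$ be the space of all $f$ of the form \eqref{eq:ansatz} that are annihilated by $X_i,Y_i,Z$ and such that, for every channel $J$, the residue $\Res_Jf$ is $J$-covariant and has no pole along a channel that crosses $J$.
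\end{definition}

\begin{lemma}\label{lem:sl}
$\Sol(I) \subset \Loc(I)$.
\end{lemma}
\begin{proof}
Let $f \in \Sol(I)$ and $R = \Res_Jf$, and abbreviate $\xi = \xi_J$. Let $\hat R$ be the pullback of $\xi f$ along a linear projection $\widehat C(I) \to C(I)$ that preserves the momentum degree, and put $\hat f = \hat R/\xi$. Let $Q_m$ be the symbol of $\widehat C_m$, a quadratic form, with polarization $Q_m(a,b) = Q_m(a+b) - Q_m(a) - Q_m(b)$. On the covector $d\xi$, the vector $x_j$ has the value $2(k_J - k_j)$ for $j \in J$ and zero for $j \in K$. Inserting this in \eqref{eq:ops} gives, on $C(I)$,
\[
\begin{array}{llll}
m \in J: \quad & Q_m(d\xi) = -2\xi \quad & Q_m(d\xi,d\hat R) = -2(\Eul_J + N_{\ell_m})\hat R \quad & \rho_m\xi = 2(|J|-1)\\[1mm]
m \in K: & Q_m(d\xi) = 0 & Q_m(d\xi,d\hat R) = -2N_{\ell_m}\hat R & \rho_m\xi = 0
\end{array}
\]
By the Leibniz rule,
\[
\xi^2 G_m\hat f = 2\hat R\, Q_m(d\xi)/\xi - Q_m(d\xi,d\hat R) + \Delta \hat R\,\rho_m\xi + O(\xi)
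\]
So for $j \in J$ and $l \in K$, the restriction of $\xi^2(G_j - G_l)\hat f$ to $H_J$ is $2(V_{\ell_j\ell_l} - s_J)R$. This is zero by Lemma \ref{lem:ext}. In particular $N_{\ell_j - \ell_{j'}}R = 0$ for distinct $j,j' \in J$. Also $X_jR = 0$. The commutator $[N_{\ell_j - \ell_{j'}}, X_j]$ is $N_\ell$, where $\ell$ extracts the coefficient of $\eps_j$, so this field annihilates $R$ too. The same holds on the side of $K$. Hence $R$ is $J$-covariant.

For $n \geq 5$ one part of the channel has at least three elements, and Lemma \ref{lem:cross} excludes crossing poles. For $n=4$ they are excluded in Appendix \ref{app:four}.
\end{proof}

Let $\JB = J \sqcup \{\bullet\}$. For $w \in W_K \otimes \F$ with $k_K \cdot w = 0$, the substitution $k_\bullet = k_K$, $\eps_\bullet = w$ defines a rational map
\[
\phi_w : H_J \to C(\JB)
\]
If $K = \{i,j\}$ and $w = v_{ij}$ then we write $\phi_{ij}$ for this map and $I/ij$ for $\JB$. The map $\phi_{ij}$ has an affine section. It leaves the $J$-inner coordinates alone and is given, for $u \in W_J$ and one fixed $l \in J$, by
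\begin{equation}\label{eq:section}
\begin{gathered}
c_{ij} = 1 \qquad k_{ij} = c_{ji} = e_{ij} = 0\\
k_i \cdot u = k_j \cdot u = \tfrac12 k_\bullet \cdot u \qquad \eps_i \cdot u = \eps_\bullet \cdot u \qquad \eps_j \cdot u = -\ell_l(u)
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:pull}
Let $L \subsetneq J$ with $|L| \geq 2$, and let $R$ be a rational function on the hyperplane $\xi_L=0$ of $C(\JB)$ for which $\phi_w^\ast R$ is defined on $H_L \cap H_J$. If $R$ is $L$-covariant then so is $\phi_w^\ast R$. For $\phi_{ij}$ the converse holds too.
\end{lemma}
\begin{proof}
The fields $V_{\ell\ell'}$ of the channel $L$ annihilate $\F$. Therefore, at each point, the differential of $\phi_w$ maps $V_{\ell\ell'}$ to $V_{\ell\ell''}$, where $\ell''$ agrees with $\ell'$ on $W_{J \setminus L}$ and has $\ell''(k_\bullet) = \ell'(k_K)$, $\ell''(\eps_\bullet) = \ell'(w)$. For the converse, $\phi_{ij}$ is surjective, and at a generic point every $\ell''$ occurs because $k_K$ and $v_{ij}$ are linearly independent.
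\end{proof}

\begin{lemma}[Recursion]\label{lem:rec}
Let $n \geq 4$ and $f \in \Loc(I)$. For all $i \neq j$ there is a unique $f_{ij} \in \Loc(I/ij)$ with
\[
\Res_{\{i,j\}} f = \phi_{ij}^\ast f_{ij}
\]
If all $f_{ij}$ vanish then $f=0$.
\end{lemma}
\begin{proof}
The residue $R = \Res_{\{i,j\}}f$ has poles only at $L \subsetneq I \setminus \{i,j\}$, and they are simple by Lemma \ref{lem:commute}. Apply Lemmas \ref{lem:normal} and \ref{lem:vanish}(b) with $\{i,j\}$ in the role of $J$. They write $R$ as a form of degree $h$ in the $v_{ij} \cdot w_a$. Let $f_{ij}$ be the same form in the $\eps_\bullet \cdot w_a$. It is annihilated by $Y_\bullet$, and by $X_\bullet$ because $k_\bullet \cdot w_a = 0$. It equals the pullback of $R$ along \eqref{eq:section}, so it is unique and has the form \eqref{eq:ansatz}. The annihilators $X_l,Y_l$ with $l \neq \bullet$ are inherited from $R$. The momentum degree is $s+2-h$, which is the value of $s$ for $n-1$ legs.

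Let $L$ be a channel of $I/ij$ with $\bullet \notin L$. By Lemma \ref{lem:commute},
\begin{equation}\label{eq:double}
\phi_{ij}^\ast \Res_Lf_{ij} = \Res_{\{i,j\}}\Res_Lf
\end{equation}
The right hand side is $L$-covariant, since the fields $V_{\ell\ell'}$ of $L$ annihilate $k_{ij}$. So $\Res_Lf_{ij}$ is $L$-covariant by Lemma \ref{lem:pull}. For $n \geq 6$ it has no crossing pole by Lemma \ref{lem:cross}. For $n=5$, say $\{i,j\} = \{1,2\}$ and $L = \{3,4\}$, the left hand side of \eqref{eq:double} can have a pole only at $k_{35} = 0$, and the right hand side only at $k_{15} = -k_{25} = 0$. These are different hyperplanes of $\{k_{12} = k_{34} = 0\}$, so there is no pole at all. Thus $f_{ij} \in \Loc(I/ij)$.

Now suppose all $f_{ij}$ vanish. If $f$ has a pole, take $J$ of least cardinality with $\Res_Jf \neq 0$. Then $|J| \geq 3$, which contradicts Corollary \ref{cor:vanish}(a). So $f$ is a polynomial, and it is zero by Corollary \ref{cor:vanish}(b).
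\end{proof}

The next lemma is an algebraic version of Weinberg's argument \cite{wein} for charge conservation and for the equivalence principle.

\begin{lemma}\label{lem:jacobi}
Let $f \in \Loc(\{1,2,3,4\})$. Let $(j,l,m)$ run over the cyclic permutations of $(2,3,4)$. Then $\Res_{\{1,j\}}f = \lambda_j (v_{1j} \cdot v_{lm})^h$ with constants $\lambda_j$. They satisfy $\lambda_2 + \lambda_3 + \lambda_4 = 0$ if $h=1$, and $\lambda_2 = \lambda_3 = \lambda_4$ if $h=2$.
\end{lemma}
\begin{proof}
The form of the residues follows from Lemma \ref{lem:rec} and Corollary \ref{cor:vanish}(b). So $f$ is $\sum_j \lambda_j (v_{1j} \cdot v_{lm})^h/(2k_{1j})$ plus a polynomial. Restrict to the subspace where all $c_{1j}$ and $e_{1j}$ vanish. There $v_{1j} = -c_{j1}\eps_j$, and $\eps_j \cdot v_{lm} = c_{23}e_{42} + c_{34}e_{23} + c_{42}e_{34}$ for all three $j$. The field $X_1$ is tangent to this subspace, and on it raises the degree in the $k$-variables by exactly one. Hence it annihilates the part of degree $-1$, and therefore $\sum_j \lambda_j c_{j1}^h/k_{1j}$. This says that $\sum_j \lambda_j c_{j1}^{h-1} = 0$ whenever $\sum_j c_{j1} = 0$.
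\end{proof}

%------------------------------------------------------------------
\section{Proof of Theorems \ref{thm:converse} and \ref{thm:exist}}

Let $T$ be a cubic tree with set of leaves $I$ and with a cyclic order at each vertex. For $f \in \Loc(I)$ we define a number $\lambda_T(f)$ recursively. If $n=3$ and the vertex has order $(1,2,3)$, then $f = \lambda_T(f)(v_{12} \cdot \eps_3)^h$. If $n \geq 4$, choose a vertex with order $(i,j,\text{inner edge})$, replace it by a leaf $\bullet$ to get a tree $T'$, and put $\lambda_T(f) = \lambda_{T'}(f_{ij})$.

The choice of vertex does not matter. For $n=4$ this is because $v_{12} \cdot v_{34} = v_{34} \cdot v_{12}$. For $n \geq 5$ it follows by induction, because two such operations commute by Lemma \ref{lem:commute}. The numbers $\lambda_T(f)$ have these properties:
\begin{itemize}
\item They determine $f$, by Lemma \ref{lem:rec}.
\item Reversing the order at one vertex multiplies $\lambda_T$ by $(-1)^h$.
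\item Three trees that consist of the same four branches, joined in the three possible ways, satisfy the relation of Lemma \ref{lem:jacobi}. To see this, reduce each branch to a leaf.
\item $\lambda_T(f) = 0$ unless $f$ has a pole at the channel of every inner edge of $T$, by \eqref{eq:double}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
For an order $\beta = (1,\beta_2,\ldots,\beta_{n-1},n)$, the comb of $\beta$ is the tree with channels $\{1,\beta_2,\ldots,\beta_r\}$, $2 \leq r \leq n-2$. Among the orders of this form, it is planar only for $\beta$.

Any two cubic trees are connected by a sequence of moves that rejoin four branches. So for $h=2$ all $\lambda_T(f)$ are equal and $\dim\Loc(I) \leq 1$. For $h=1$ they obey antisymmetry and the Jacobi identity. These relations reduce every tree to the combs \cite{ddm}, so $\dim\Loc(I) \leq (n-2)!$. If $f$ has poles only at intervals of $(1,\ldots,n)$ then only one comb can contribute, so such $f$ form a space of dimension at most one.

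By (F2) and (F3), the functions
\[
\textstyle \YM_\alpha = \sum_\beta m(\alpha|\beta)N_\beta \qquad \GR_I = \sum_{\alpha,\beta} N_\alpha m(\alpha|\beta)N_\beta
\]
have the form \eqref{eq:ansatz}, and $\YM_\alpha$ has poles only at intervals of $\alpha$. By Theorem \ref{thm:branch} they lie in $\Sol(I)$. In view of Lemma \ref{lem:sl}, it remains to show that $\GR_I \neq 0$ and that the $\YM_\alpha$ with $\alpha_1 = 1$, $\alpha_n = n$ are linearly independent.

For this we specialize the polarizations, as in the transmutation relations of \cite{csw}. Put $e_{1n} = 1$, and $c_{j-1,j} = 1$, $c_{nj} = -1$ for $1<j<n$, and set all other $c$ and $e$ to zero. In $\Pf\Psi^{1n}$ the variable $\eta_1$ must pair with $\eta_n$, and the other $\eta_j$ must pair with the $\theta$-variables through a triangular matrix. Therefore
\[
\Pf'\Psi = \pm\frac{1}{z_{1n}^2}\prod_{j=2}^{n-1}\Big(\frac{1}{z_{nj}} - \frac{1}{z_{j-1,j}}\Big)
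= \pm\frac{1}{z_{1n}^2}\prod_{j=2}^{n-1}\frac{z_{j-1,n}}{z_{nj}\,z_{j-1,j}} = \pm\PT_{(1,\ldots,n)}
\]
Relabeling gives $\pm\PT_\beta$ for any $\beta$. Then $\GR_I$ becomes $m(\beta|\beta) \neq 0$, and $\YM_\alpha$ becomes $\pm m(\alpha|\beta)$. By (F2), the iterated residue of $m(\alpha|\beta)$ along the comb of $\beta$ is nonzero exactly when $\alpha = \beta$. This proves linear independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Normalize $\GR_I$ so that all $\lambda_T$ are $1$. For $\YM_\alpha$ the nonplanar trees have $\lambda_T = 0$. By the Jacobi identity, all planar trees with their planar vertex orders then have the same $\lambda_T$, and we normalize it to $1$. Write $f_I$ for either normalized amplitude, with $I$ cyclically ordered in the case of YM.

Since the $\lambda_T$ determine $f_I$, these functions are compatible with relabeling and have the required cyclic or full permutation symmetry. For the same reason $(f_I)_{ij} = f_{I/ij}$. For YM this holds if $j$ follows $i$, while $(f_I)_{ij} = 0$ if $i,j$ are not adjacent. The base case, gauge invariance, homogeneity, polynomiality in $c$ and $e$, and the position and order of the poles are as required in \cite{nr}. The one remaining requirement is factorization, which we prove in the form
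\begin{equation}\label{eq:fact}
\Res_Jf_I = (h!)^{-2}\, U^h \big(f_\JB f_\KB\big)
\end{equation}
Here $J$ is an interval in the case of YM. The contraction operator of \cite{nr} is $U = y_\bullet \cdot y_\bullet'$, where $y_\bullet$ acts on $f_\JB$ and $y'_\bullet$ acts on $f_\KB$.

The function $f_\KB$ is a form of degree $h$ over $\F$ in the variables $w \cdot \eps_\bullet$ with $w \in W_K$. Since $X_\bullet$ annihilates it, it is a finite sum $\sum_w r_w (w \cdot \eps_\bullet)^h$ with $r_w \in \F$, $w \in W_K \otimes \F$ and $k_K \cdot w = 0$. We have $y_\bullet'(w \cdot \eps_\bullet) = w$ modulo $k_K$, and multiples of $k_K$ drop out because $X_\bullet f_\JB = 0$. So the right hand side of \eqref{eq:fact} is
\begin{equation}\label{eq:rhs}
\textstyle\sum_w r_w\, \phi_w^\ast f_\JB
\end{equation}
If $K = \{i,j\}$ then this is $\phi_{ij}^\ast f_{I/ij}$, and \eqref{eq:fact} holds. By symmetry it holds if $|J| = 2$.

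We continue by induction on $n$. Let $|J| \geq 3$ and let $R$ be the difference of the two sides of \eqref{eq:fact}. It is annihilated by $X_j,Y_j$ for $j \in J$, and it has only simple poles, at channels compatible with $J$. It is $J$-covariant, because $\phi_w$ maps $V_{\ell\ell'}$ to the momentum Euler field plus $\ell'(w)X_\bullet$. For every $L \subsetneq J$ the residue $\Res_LR$ is $L$-covariant, by Lemma \ref{lem:commute} for the left hand side and by Lemma \ref{lem:pull} for \eqref{eq:rhs}. If $L = \{i,j\}$ then $\Res_LR$ is the pullback under $\phi_{ij}$ of the corresponding difference for $I/ij$, so it vanishes by induction; for YM and nonadjacent $i,j$ neither side has this pole. If $R$ had a pole at some $L \subsetneq J$, a smallest such $L$ would thus have $|L| \geq 3$. This contradicts Corollary \ref{cor:vanish}(a), applied to the channel $L$ on $H_L \cap H_K$. So $R$ has no pole inside $J$, and the same corollary on $H_J$ gives $R=0$.
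\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ann}]
The polynomial $\Theta f$ is homogeneous of degree $\deg\Theta + (s+hn)/2 \leq \deg\Theta + n + 1$. So $\mathcal I$ annihilates $f$. Let $\mathcal R$ be the algebra of differential operators with rational coefficients. The generators $P \circ \Theta$ make $\mathcal R/\mathcal R\mathcal I$ finite-dimensional over the field of rational functions. It is thus a flat connection, and its dimension is that of the space of local holomorphic solutions of $\mathcal I$ at a generic point. Every such solution is a polynomial divided by $\Theta$, hence a multiple of $f$ by Theorem \ref{thm:converse}. The dimension is therefore one, and the surjection $\mathcal R/\mathcal R\mathcal I \to \mathcal Rf$ is an isomorphism.
\end{proof}

%------------------------------------------------------------------
\appendix
\section{Four legs}\label{app:four}

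Here we complete the proof of Lemma \ref{lem:sl}. Let $n=4$ and put $\ms = k_{12}$, $\mt = k_{14}$, $\mv = k_{13}$. Let $f = P/(\ms\mt\mv)$ be a nonzero element of $\Sol(I)$, and let $P_r$ be the part of $P$ of lowest degree $r$ in the $k$-variables. We show that $r \geq 2$. Then all three residues of $f$ are polynomials, as required.

For each leg $l$, let $(\mathsf x,\mathsf y,\mathsf z)$ be the three variables $c_{jl}$ for which $k_{jl} = \ms,\mt,\mv$ respectively. Their sum is zero. Define vector fields in these variables by their values on $(\mathsf x,\mathsf y,\mathsf z)$:
\[
\begin{array}{lll}
\mathsf h_l^\ms = (\mathsf z-\mathsf y,\,\mathsf y,\,-\mathsf z) \qquad &
\mathsf h_l^\mt = (-\mathsf x,\,\mathsf x-\mathsf z,\,\mathsf z) \qquad &
\mathsf h_l^\mv = (\mathsf x,\,-\mathsf y,\,\mathsf y-\mathsf x)\\[1mm]
\mathsf n_l^\ms = (0,\,\mathsf x,\,-\mathsf x) &
\mathsf n_l^\mt = (-\mathsf y,\,0,\,\mathsf y) &
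\mathsf n_l^\mv = (\mathsf z,\,-\mathsf z,\,0)
\end{array}
\]
Also put $\delta_\ms = D_\mt - D_\mv$, $\delta_\mt = D_\mv - D_\ms$, $\delta_\mv = D_\ms - D_\mt$. These sum to zero, and any two of them are independent.

The terms of $\widetilde C_m$ can be read off from \eqref{eq:flow}. Those with a coefficient $k$ do not depend on $m$, because the Klein four-group fixes all $k_{ij}$ and $D_{k_{ij}}$ and is transitive on $I$. Those with a coefficient $e$ lower the degree in $c$. Those with a coefficient $c$ are, up to a term independent of $m$,
\[
\textstyle\sum_{j,l} c_{jl}\,(D_{k_{mj}} - D_{k_{jl}})(D_{c_{ml}} - D_{c_{jl}})
\]
The leg $l=m$ contributes zero. The leg $l$ with $k_{ml} = \ms$ contributes $\delta_\ms\mathsf h_l^\ms$, and likewise for $\mt,\mv$. Now $P_r/(\ms\mt\mv)$ is the part of $f$ of highest degree in $c$, namely $2h+4-2r$. Since $(C_1-C_2)f = 0$, it is annihilated by
\begin{equation}\label{eq:four}
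\delta_\ms(\mathsf h_2^\ms - \mathsf h_1^\ms) + \delta_\mt(\mathsf h_4^\mt - \mathsf h_3^\mt) + \delta_\mv(\mathsf h_3^\mv - \mathsf h_4^\mv)
\end{equation}

Suppose $r \leq 1$. Then $P_r/(\ms\mt\mv)$ is either $\Pi/(\ms\mt\mv)$ or $\Pi/(\ms\mt) + \Pi'/(\ms\mv)$, with $\Pi,\Pi'$ independent of $k$. The two first derivatives of $1/(\ms\mt\mv)$ are linearly independent. So are the four first derivatives of $1/(\ms\mt)$ and $1/(\ms\mv)$, since they span the independent functions $1/(\ms^2\mt)$, $1/(\ms\mt^2)$, $1/(\ms^2\mv)$, $1/(\ms\mv^2)$. Substitute $\delta_\ms = -\delta_\mt - \delta_\mv$ in \eqref{eq:four}. It follows that the three brackets have the same value on $P_r$. The difference of the last two is $2(\mathsf n_4^\ms - \mathsf n_3^\ms)$, which therefore annihilates $P_r$. By relabeling, so do
\[
\mathsf n_1^\ms - \mathsf n_2^\ms \qquad \mathsf n_1^\mt - \mathsf n_4^\mt \qquad \mathsf n_1^\mv - \mathsf n_3^\mv
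\]
and hence so do the commutators $[\mathsf n_1^\ms,\mathsf n_1^\mt] = -\mathsf h_1^\mv$ and $[\mathsf n_1^\mt,\mathsf n_1^\mv] = -\mathsf h_1^\ms$. These two fields are independent at a generic point, so $P_r$ does not depend on the $c_{j1}$. The same holds for every leg. This contradicts $2h+4-2r > 0$.

%------------------------------------------------------------------
\section{The YM conjecture of Loebbert, Mojaza, Plefka}\label{app:lmp}

On functions of the off-diagonal scalar products, the special conformal generator of \cite{lmp} is, by the chain rule,
\[
\textstyle K_\Delta = \sum_i (\eps_iF_i + k_iG_i) \qquad\text{where}\qquad F_i = \widehat B_i - \Delta\sum_l \p_{c_{li}}
\]
Let $h = \Delta = 1$ and let $f$ be the YM amplitude for the order $(1,\ldots,n)$. In \cite[Section 3]{lmp} the constraints are resolved by eliminating $k_n$, $k_1 \cdot k_2$ and $k_1 \cdot \eps_n$. This gives the extension $\hat f$ of $f$ that is independent of all $k_{in}$, $c_{nj}$ and of $k_{12}$, $c_{1n}$. It is then averaged over the $2n$ rotations and reflections of the labels, with a sign $(-1)^n$ for reflections. The following was checked there for $n \leq 6$ and conjectured in general.

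\begin{theorem}
For all $n \geq 3$, applying $K_1$ to the average of $\hat f$ gives zero on shell.
\end{theorem}
\begin{proof}
A reflection reverses all $n-2$ vertices of a planar tree, so it multiplies $f$ by $(-1)^n$. Each of the $2n$ terms is therefore an extension of $f$ of the same kind as $\hat f$, with $(n,1,2)$ replaced by some $(a,a\pm1,a\pm2)$. By Lemma \ref{lem:ext} and Theorem \ref{thm:branch}, $G_i\hat f$ is independent of $i$ on $C(I)$. So $\sum_i k_iG_i\hat f = 0$ by momentum conservation.

The passage from $\p$ to $D$ replaces $x_j$ by \eqref{eq:xshift} and $y_m$ by $y_m - \nu_mk_m$. As symbols on $C(I)$ this gives
\[
\textstyle B_m = \widehat B_m - 2\mu_m\, k_m \cdot y_m - \nu_m\big(\eps_m \cdot y_m + \sum_j k_j \cdot x_j\big)
\]
The function $\nu_m\hat f$ has degree $0$ in $\eps_m$ and momentum degree $3-n$. So $B_mf = 0$ yields
\begin{equation}\label{eq:anomaly}
F_m\hat f = 2X_m(\mu_m\hat f) + 2\nu_m\hat f \qquad \text{on } C(I)
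\end{equation}
Fix $m$ and put $\Gamma_j = D_{c_{jm}}f$, so that $\Gamma_m = 0$. By \eqref{eq:dops}, $\nu_m\hat f$ is $\Gamma_n$ if $m \neq n$ and $\Gamma_1$ if $m=n$. Likewise $(\mu_a+\mu_b)\hat f = D_{k_{ab}}f$ whenever $k_{ab}$ is an eliminated variable. From $X_mf = 0$ and $\sum_j\Gamma_j = 0$ we get
\[
-X_mD_{k_{ab}}f = \delta_{bm}\Gamma_a + \delta_{am}\Gamma_b - \tfrac{1}{n-2}(\Gamma_a + \Gamma_b)
\]
Thus the functions $\omega_a = -X_m(\mu_a\hat f) + \Gamma_a/(n-2)$ satisfy $\omega_a + \omega_b = \delta_{bm}\Gamma_a + \delta_{am}\Gamma_b$ for the pairs $\{i,n\}$ and $\{1,2\}$. Solving gives $\omega_m = \Gamma_n$ if $m \notin \{n,1,2\}$, and $\omega_m = \frac12(\Gamma_a+\Gamma_b)$ if $\{m,a,b\} = \{n,1,2\}$. By \eqref{eq:anomaly},
\[
F_n\hat f = (D_{c_{1n}} - D_{c_{2n}})f \qquad
F_1\hat f = (D_{c_{n1}} - D_{c_{21}})f \qquad
F_2\hat f = (D_{c_{n2}} - D_{c_{12}})f
\]
and all other $F_m\hat f$ vanish. In the sum over the $2n$ extensions, the leg $m$ takes each of these three roles once for each orientation. The coefficient of $\eps_m$ is therefore
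\[
\textstyle\sum_\pm \big( (\Gamma_{m\pm1} - \Gamma_{m\pm2}) + (\Gamma_{m\mp1} - \Gamma_{m\pm1}) + (\Gamma_{m\mp2} - \Gamma_{m\mp1}) \big) = 0 \qedhere
\]
\end{proof}

%------------------------------------------------------------------
\end{document}
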